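\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Rp}{\overline{\mathbb R}_+}
\newcommand{\BB}{\mathbf B}
\newcommand{\BG}{\widetilde{\mathbf B}_G}
\newcommand{\SE}{\widetilde{\mathbf S}}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathscr L}
\newcommand{\Sch}{\mathscr S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Os}{\mathrm{Os}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[Parametrices for global projection conditions]{A short proof of the parametrix theorem for parametric boundary problems\\ with global projection conditions}
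\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiler has enlarged Boutet de Monvel's algebra with parameter so as to include the resolvents of boundary problems with global projection conditions. We give a short proof of his main theorem: an operator acting between the ranges of two projections has a parametrix in the calculus, inverting it for large values of the parameter, if and only if its three principal symbols are invertible. The symbols of the calculus are identified with smooth functions on the product of a hemisphere and an interval. The principal boundary symbol and the principal limit symbol become restrictions to two faces of this product. Composition then requires one oscillatory integral, and the parametrix one asymptotic summation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Since the work of Agmon \cite{Agmon} and Seeley \cite{Seeley69}, resolvents of elliptic boundary problems have been studied by treating the spectral parameter as one more co-variable. For differential boundary conditions this leads to the strongly parameter-dependent version of Boutet de Monvel's algebra \cite{BdM}; see Grubb \cite{Grubb96} or Schrohe and Schulze \cite{ScSc}. Conditions of Atiyah--Patodi--Singer type involve a pseudodifferential projection on the boundary. Without parameter they are covered by Schulze's algebra \cite{Schulze01}. With a parameter $\mu$ there is an obstacle, since a symbol in the co-variable $\xi'$ is usually not a symbol in $(\xi',\mu)$. Grubb and Seeley \cite{GrSe} and Grubb \cite{Grubb01} overcame it with calculi designed for trace expansions.

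In \cite{Seiler24}, building on his work \cite{Seiler22} for manifolds without boundary, Seiler adds to the strongly parameter-dependent algebra a class of singular Green symbols \emph{with expansion at infinity}. His main result is that an element of the enlarged calculus has a parametrix exactly when its homogeneous principal symbol, its principal boundary symbol and its principal limit symbol are invertible. This is \cite[Theorem 5.16]{Seiler24}. It is extended to operators between ranges of projections in \cite[Theorem 7.2]{Seiler24} and applied to resolvents in \cite[Theorem 7.5]{Seiler24}. We prove these three statements, for all orders, regularity numbers and projections admitted there, as Theorems \ref{thm:main} and \ref{thm:bvp}. We also prove the composition theorem on which they rest.

The original proof, the only one known to us, has several layers. The calculus of \cite{Seiler22} is carried over to Fr\'echet-valued symbols. The twisting of singular Green symbols by dilations is then removed on the level of operators. Products with the interior part are treated by Taylor expansions, adjoints and tensor products. The parametrix is built in order zero, separately for positive and for vanishing regularity number, and in the latter case by several successive summations. Finally, projections are introduced through an abstract theory of Toeplitz type operators. We replace these steps by three observations.
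\begin{itemize}
\item[i)] Up to a weight, the symbols with expansion at infinity are exactly the smooth functions on a compact manifold with corners $X$. Boundary symbol and limit symbol are the restrictions to the two faces of $X$ at infinity.
\item[ii)] Translations in $\xi'$ extend to $X$ by an explicit formula with polynomial bounds. Hence the integral defining the Leibniz product converges in the twisted symbol space itself, and no remainder terms have to be estimated.
\item[iii)] The product of the defining functions of the two faces is $\jb{\xi',\mu}^{-1}$. Inverting on both faces at once therefore gains a full order. The regularity number of the parametrix follows afterwards from a finite algebraic identity.
\end{itemize}
Projections are dealt with on the level of principal symbols, so that neither adjoints in the calculus nor order reductions enter the parametrix construction.

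Several ingredients are taken from earlier work. Describing symbols on a compactification is Melrose's point of view \cite{Melrose}. Closest to i) is Vasy's joint semiclassical and standard algebra on manifolds without boundary \cite{Vasy}. His front face and parameter boundary correspond to our two faces, and his normal operator to the limit symbol. Polar coordinates for the individual homogeneous components are already the starting point of \cite{Seiler22}. Observation ii) follows the pattern of Rieffel's deformation \cite{Rieffel}, which Lechner and Waldmann \cite{LeWa} extended to polynomially bounded actions. Fr\'echet-valued oscillatory integrals and the quotient $\omega$ of Lemma \ref{lem:translation} are also used in \cite[Section 4.4]{Seiler24}. The positive operator in Lemma \ref{lem:relative} comes from \cite{Seiler12}, see also \cite[Section 6]{Seiler24}. Lemma \ref{lem:inverse} is a known form of spectral invariance, cf.\ Beals \cite{Beals}, and \eqref{eq:sandwich} is a familiar identity that appears in \cite{Seiler24} as well. What we use without proof is the classical material of Section \ref{sec:classical}. From \cite{Seiler22,Seiler24} we need only definitions.

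The paper is organized as follows. Section \ref{sec:classical} recalls the strongly parameter-dependent calculus. Section \ref{sec:corner} introduces $X$, and Section \ref{sec:calculus} treats principal symbols and composition. The main theorem is proved in Section \ref{sec:parametrix} and applied to differential operators in Section \ref{sec:bvp}. Like the three theorems quoted above, everything takes place on the half-space $\R^n_+$, $n\ge2$.

\section{Boutet de Monvel's algebra with a strong parameter}\label{sec:classical}

We write $x=(x',x_n)$, $\xi=(\xi',\xi_n)$, $d_+=\max(d,0)$ and
\[
\lambda=\jb{\xi',\mu}=(1+|\xi'|^2+\mu^2)^{1/2},\qquad \mu\in\Rp .
\]
The letter $F$ denotes a Fr\'echet space, $\chi$ a zero-excision function, and $[\,\cdot\,]$ a smooth positive function equal to $|\cdot|$ outside the unit ball. All symbols depend on $x'$ (or $x$) smoothly, with bounded derivatives. This dependence is usually suppressed. In particular, for compact $Y$ we write $C^\infty(Y;F)$ for $C^\infty(Y;C^\infty_b(\R^{n-1}_{x'};F))$.

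\subsection{Poly-homogeneous symbols and the Leibniz product}

We denote H\"ormander's classes by $S^d_{1,0}$ and their poly-homogeneous subclasses by $S^d$. Let $\zeta$ be the co-variable, including $\mu$ if present. Then $a\in S^d$ if and only if $\jb{\zeta}^{-d}a$ is a function of $(1,\zeta)/\jb\zeta$ which is smooth up to the boundary of the hemisphere. Equivalently,
\begin{equation}\label{eq:homogenize}
\tilde a(\eps,\zeta)=\eps^d a(\zeta/\eps)
\end{equation}
extends smoothly to $\eps=0$, $\zeta\neq0$. Its Taylor coefficients in $\eps$ are the homogeneous components $a^{(d-\ell)}$.

A smooth $F$-valued function $f(y,\eta)$ on $\R^{n-1}\times\R^{n-1}$ is an \emph{amplitude} if for each continuous seminorm there is an $N$ such that all derivatives of $f$ are $O(\jb\eta^N)$ in that seminorm. By integration by parts, the oscillatory integral
\[
\Os[f]=(2\pi)^{1-n}\iint e^{-iy\eta}f(y,\eta)\,dy\,d\eta
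\]
exists in $F$. It commutes with continuous linear maps and equals $f(0)$ if $f$ is independent of $\eta$; see \cite{Kumanogo,LeWa}. Continuous bilinear maps send pairs of amplitudes to amplitudes. Composition of operators $\op(p)=p(x',D',\mu)$ corresponds to the Leibniz product
\begin{equation}\label{eq:leibniz}
(p_1\#p_0)(x',\xi',\mu)=\Os\big[p_1(x',\xi'+\eta,\mu)\,p_0(x'+y,\xi',\mu)\big].
\end{equation}
We use the standard calculus of the classes $S^d(\R^{n-1};F)$: composition along continuous bilinear maps and, for operators between Hilbert spaces, adjoints, elliptic parametrices and $L^2$-boundedness in order zero.

\subsection{Boundary symbols}

Boundary symbols act on the spaces
\[
\Sch_+=\Sch(\R_+,\C^L)\oplus\C^M,\qquad \HH^s=H^s(\R_+,\C^L)\oplus\C^M .
\]
The numbers $L,M\ge0$ may differ between source and target and are omitted from the notation. The dilations are $\kappa_\omega(f,c)=(\omega^{1/2}f(\omega\,\cdot),c)$, $\omega>0$.

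Let $\Gamma^0$ be the Fr\'echet space of $2\times2$ block operators on $\Sch_+$ whose entries have Schwartz kernels on $\Rp\times\Rp$, $\Rp$, $\Rp$ and a point, respectively. Let $\Gamma^r$ consist of the sums $\sum_{j\le r}g_j(\partial_t^j\oplus1)$ with $g_j\in\Gamma^0$, with the quotient topology. After integration by parts, such a sum is an element of $\Gamma^0$ plus terms involving the traces $\gamma_jf=f^{(j)}(0)$, $j<r$. Conjugation with $\kappa_\omega$ merely rescales kernels. Thus every seminorm of $\partial_\omega^j(\kappa_\omega g\kappa_\omega^{-1})$ in $\Gamma^r$ is bounded by a power of $\omega+\omega^{-1}$ times a seminorm of $g$.

For $d\in\Z$, a symbol $a\in S^d(\R^n\times\Rp)$ belongs to $S^d_\tr$ if it satisfies the \emph{transmission condition}: at $x_n=0$, $(\xi',\mu)=0$, and for all $k,\ell,\beta$,
\begin{equation}\label{eq:transmission}
\partial_{x_n}^k\partial_{\xi',\mu}^\beta a^{(d-\ell)}\big|_{\xi_n=1}
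=(-1)^{d-\ell-|\beta|}\,\partial_{x_n}^k\partial_{\xi',\mu}^\beta a^{(d-\ell)}\big|_{\xi_n=-1}.
\end{equation}
The class $S^d_\tr(\R)$ of symbols $b(t,\tau)$ in one variable is defined likewise. We write $\op^+(a)=r^+a(x',x_n,\xi',D_{x_n},\mu)e^+\oplus0$, where $e^+$ extends by zero and $r^+$ restricts to $\R_+$. In terms of symbol-kernels, the strongly parameter-dependent classes are
\[
B_G^{d;r}=\kappa_\lambda\, S^d(\R^{n-1}\times\Rp;\Gamma^r)\,\kappa_\lambda^{-1},\qquad
B^{d;r}=\op^+(S^d_\tr)+B_G^{d;r}.
\]
Taking $d=-\infty$ gives the regularizing classes. The homogeneous principal symbol of $\op^+(a)+\kappa_\lambda f\kappa_\lambda^{-1}$ is $a^{(d)}$, restricted to $x_n\ge0$. Its principal boundary symbol is $\op^+(a^{(d)}|_{x_n=0})+f^{(d)}$ on $|\xi',\mu|=1$. The following facts are classical; see \cite{BdM,Grubb96,GrKo,Schrohe,ScSc}.
\begin{itemize}
\item[(B1)] Let $b\in S^d_\tr(\R)$, $g\in\Gamma^r$ and $g'\in\Gamma^{r'}$. Then $\op^+(b)$ maps $\Sch_+$ to $\Sch_+$ and $\HH^s$ to $\HH^{s-d}$ for $s>-\frac12$, and $g$ maps $\HH^s$ to $\Sch_+$ for $s>r-\frac12$. Moreover,
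\[
g'g\in\Gamma^r,\qquad \op^+(b)g\in\Gamma^r,\qquad g\,\op^+(b)\in\Gamma^{(r+d)_+}.
\]
All these operations are continuous.
\item[(B2)] $B^{d_1;r_1}\#B^{d_0;r_0}\subset B^{d_0+d_1;r}$ with $r=\max(r_1+d_0,r_0)$, and both principal symbols are multiplicative.
\end{itemize}
For fixed $\mu$ we also use the usual Sobolev continuity of Boutet de Monvel operators.

\section{Expansion at infinity as smoothness up to a corner}\label{sec:corner}

\subsection{The symbol classes}

For $\xi'\ne0$ define $\phi\in\mathbb S^{n-2}$ and $\theta\in(0,\frac\pi2]$ by $(\xi',\mu)=|\xi',\mu|(\phi\sin\theta,\cos\theta)$. We recall the classes of \cite[Section 3]{Seiler24}, where the coordinate $\sin\theta$ is used in place of $\theta$ to express smoothness at $\theta=0$.

\begin{definition}\label{def:symbols}
Let $d,\nu\in\R$. The space $\widetilde S^{d,\nu}_{1,0}$ is defined by the estimates
\[
|\partial_{x'}^\beta\partial_{\xi'}^\alpha\partial_\mu^jp|\lesssim\jb{\xi'}^{\nu-|\alpha|}\lambda^{d-\nu-j}
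\]
in every seminorm of $F$. We write $p\in\SE^{d,\nu}_{1,0}$ if there are $c_j\in S^{\nu+j}_{1,0}(\R^{n-1};F)$ with
\[
p-\sum_{j<N}c_j(\xi')[\xi',\mu]^{d-\nu-j}\in\widetilde S^{d,\nu+N}_{1,0}\qquad\text{for all }N\in\N_0 .
\]
We write $p\in\SE^{d,\nu}(F)$ if there are $f_j\in C^\infty(\mathbb S^{n-2}\times[0,\frac\pi2];F)$ with
\[
p-\chi(\xi')\sum_{j<N}|\xi'|^{\nu-j}|\xi',\mu|^{d-\nu}f_j(\phi,\theta)\in\SE^{d-N,\nu-N}_{1,0}\qquad\text{for all }N\in\N_0 .
\]
Here $d$ is the order and $\nu$ the \emph{regularity number}.
\end{definition}

\subsection{The compactification}

Let $X$ be the product of a closed hemisphere in $\R\times\R^{n-1}$ and a closed quarter circle,
\[
X=\{(u,w)\mid u^2+|w|^2=1,\ u\ge0\}\times\{(v,m)\mid v^2+m^2=1,\ v,m\ge0\}.
\]
We identify $\R^{n-1}\times\Rp$ with $\{uv>0\}\subset X$ by
\[
(u,w)=\frac{(1,\xi')}{\jb{\xi'}},\qquad (v,m)=\frac{(\jb{\xi'},\mu)}{\lambda}.
\]
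Note that
\begin{equation}\label{eq:blowdown}
(1,\xi',\mu)/\lambda=(uv,vw,m)
\end{equation}
is smooth on $X$. The faces at infinity are $X_\partial=\{u=0\}$ and $X_\infty=\{v=0\}$. We call their intersection the \emph{corner}. The face $X_\infty$ is the radial compactification of $\R^{n-1}_{\xi'}$, so $C^\infty(X_\infty;F)=S^0(\R^{n-1};F)$. The map $(vw,m)$ identifies $X_\partial\setminus X_\infty$ with $\{|\xi',\mu|=1,\ \xi'\ne0\}$. On $\{w\ne0\}$ the functions $\rho=1/|\xi'|$, $\phi$ and $\theta$ are smooth coordinates, because $\rho=u/|w|$, $\phi=w/|w|$ and $\tan\theta=|w|v/m$.

\begin{theorem}\label{thm:smooth}
$\SE^{d,\nu}(F)=\lambda^dv^\nu C^\infty(X;F)$.
\end{theorem}

\begin{proof}
The quotient $[\xi',\mu]/\lambda$ equals $(1-u^2v^2)^{1/2}$ outside the unit ball, so it is smooth and positive on $X$. Hence $v_1=\jb{\xi'}/[\xi',\mu]$ is a defining function of $X_\infty$, and we may replace the weight $\lambda^dv^\nu$ by $W=\jb{\xi'}^\nu[\xi',\mu]^{d-\nu}$.

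The space $\mathcal A=\widetilde S^{0,0}_{1,0}$ consists of the functions that stay bounded under repeated application of $\jb{\xi'}\partial_{\xi_k}$, $k<n$, and $\lambda\partial_\mu$. These fields generate, over $C^\infty(X)$, the vector fields tangent to $X_\partial$ and $X_\infty$. For bounded $\xi'$ this is clear, since $1/\mu$ is a coordinate near $X_\infty$. On $\{w\ne0\}$ it follows from
\[
|\xi'|\partial_{|\xi'|}=-\rho\partial_\rho+\sin\theta\cos\theta\,\partial_\theta,\qquad
|\xi',\mu|\partial_\mu=-\sin\theta\,\partial_\theta .
\]
In particular, $C^\infty(X;F)\subset\mathcal A$. By definition, $f$ belongs to $\mathcal E=\SE^{0,0}_{1,0}$ if and only if $f-\sum_{j<N}c_j(\xi')v_1^j\in v^N\mathcal A$ for all $N$, with suitable $c_j\in S^0_{1,0}$. Likewise, $Wf\in\SE^{d,\nu}(F)$ if and only if, with suitable $f_j$,
\begin{equation}\label{eq:taylor}
f-\tilde\chi\sum_{j<N}\rho^jf_j(\phi,\theta)\in u^N\mathcal E\qquad\text{for all }N.
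\end{equation}
Here $\tilde\chi=\chi(\xi')|\xi'|^\nu|\xi',\mu|^{d-\nu}/W$ is smooth on $X$, zero near $w=0$, and positive near $X_\partial$.

Taylor's formula in $v_1$ shows $C^\infty(X;F)\subset\mathcal E$. For $f\in C^\infty(X;F)$, Taylor's formula in $\rho$, applied to $f/\tilde\chi$ near $X_\partial$, then gives \eqref{eq:taylor}. Conversely, an element of $u^N\mathcal E$ is a sum of terms $u^Nc_j(\xi')v_1^j$ and an element of $(uv)^N\mathcal A$. In coordinates on $X$, all of these have bounded derivatives up to order $N$. So \eqref{eq:taylor} implies $f\in C^{N-1}(X;F)$ for every $N$.
\end{proof}

A pair $(f_\partial,f_\infty)\in C^\infty(X_\partial;F)\times C^\infty(X_\infty;F)$ is called \emph{compatible} if its components agree on the corner.

\begin{corollary}\label{cor:smooth}
The following statements hold.
\begin{itemize}
\item[a)] $S^d(\R^{n-1}\times\Rp;F)\subset\SE^{d,0}(F)$ and $S^d(\R^{n-1};F)\subset\SE^{d,d}(F)$.
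\item[b)] Restriction to the two faces maps $C^\infty(X;F)$ onto the space of compatible pairs. Its kernel is $\lambda^{-1}C^\infty(X;F)$.
\item[c)] Given $f_k\in\lambda^{-k}C^\infty(X;F)$, $k\in\N_0$, there is an $f$ with $f-\sum_{k<N}f_k\in\lambda^{-N}C^\infty(X;F)$ for all $N$. The intersection of these spaces is $S^{-\infty}(\R^{n-1}\times\Rp;F)$.
\end{itemize}
\end{corollary}

\begin{proof}
Part a) follows from \eqref{eq:blowdown} and $\jb{\xi'}=\lambda v$. A compatible pair is the restriction of $f_\infty(u,w)+\chi(\xi')\big(f_\partial(\phi,\theta)-f_\partial(\phi,0)\big)$, and a smooth function vanishing on both faces is divisible by $uv=\lambda^{-1}$. This proves b). Part c) is Borel's construction. If $\psi\in C_c^\infty(\R)$ equals $1$ near $0$, then $\psi(c/\lambda)\lambda^{-j}\to0$ in $C^{j-1}(X)$ as $c\to\infty$. Hence we may take $f=\sum_k\psi(c_k/\lambda)f_k$ with $c_k\to\infty$ fast enough. The last assertion is read off from the estimates in Definition \ref{def:symbols}.
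\end{proof}

\subsection{Translations}

For $\eta\in\R^{n-1}$ put
\[
\Phi_\eta(\xi',\mu)=(\xi'+\eta,\mu),\qquad
\omega_0=\frac{\jb{\xi'+\eta}}{\jb{\xi'}},\qquad
\omega=\frac{\jb{\xi'+\eta,\mu}}{\jb{\xi',\mu}} .
\]

\begin{lemma}\label{lem:translation}
The maps $\Phi_\eta$, $\omega_0^{\pm1}$ and $\omega^{\pm1}$ extend smoothly to $X\times\R^{n-1}_\eta$, and each of their derivatives is bounded by a power of $\jb\eta$. On both faces, $\omega=1$. On $X_\partial$ the map $\Phi_\eta$ is the identity, and on $X_\infty$ it is the translation by $\eta$.
\end{lemma}

\begin{proof}
This is immediate from the formulas
\[
\omega_0=|(u,w+u\eta)|,\qquad \omega=|(\omega_0v,m)|,\qquad
\Phi_\eta=\Big(\frac{(u,w+u\eta)}{\omega_0},\frac{(\omega_0v,m)}{\omega}\Big)
\]
and Peetre's inequality, which gives $\omega_0^{\pm1},\omega^{\pm1}\le\sqrt2\,\jb\eta$.
\end{proof}

\section{The extended calculus}\label{sec:calculus}

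\subsection{Definition and principal symbols}

With an operator-valued symbol $p$, regarded as a symbol of order $d$, we associate
\[
p^\flat=\lambda^{-d}\kappa_\lambda^{-1}\,p\,\kappa_\lambda .
\]

\begin{definition}
For $d,\nu\in\R$ and $r\in\N_0$, let $\BG^{d,\nu;r}$ be the Fr\'echet space of all $g$ with $g^\flat\in v^\nu C^\infty(X;\Gamma^r)$. For $d\in\Z$ and $\nu\in\N_0$ put
\[
\BB^{d,\nu;r}=B^{d;r}+\BG^{d,\nu;r}.
\]
\end{definition}

By Theorem \ref{thm:smooth}, these are the classes of \cite[Definitions 4.5 and 5.2]{Seiler24}. There $\kappa_{[\xi',\mu]}$ is used instead of $\kappa_\lambda$. This makes no difference, since $[\xi',\mu]/\lambda$ is smooth and positive on $X$ and equals $1$ on both faces. By Corollary \ref{cor:smooth}.a), every $p\in\BB^{d,\nu;r}$ can be written as
\begin{equation}\label{eq:decomposition}
p=\op^+(a)+g,\qquad a\in S^d_\tr,\quad g\in\BG^{d,0;r}.
\end{equation}
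The first summand is smooth on $X$ as well, provided we allow growth in the normal variable $t$.

\begin{lemma}\label{lem:interior}
Let $a\in S^d_\tr$. Then $\op^+(a)^\flat=\op^+(b)$, where
\[
\jb t^{-k}b\in C^{k-1}(X;S^d_\tr(\R))\qquad\text{for every }k\ge1,
\]
with continuous dependence on $a$. On both faces, $b=a^{(d)}(x',0,vw,\tau,m)$.
\end{lemma}

\begin{proof}
Write the function \eqref{eq:homogenize} as $\tilde a(x,z,\xi_n)$ with $z=(\eps,\xi',\mu)$. By \eqref{eq:blowdown},
\[
b(t,\tau)=\lambda^{-d}a(x',t/\lambda,\xi',\lambda\tau,\mu)=\tilde a(x',uv\,t,z,\tau),\qquad z=(uv,vw,m).
\]
This gives the values on the faces. For $\pm\tau>0$ we have $\tilde a(x,z,\tau)=|\tau|^d\tilde a(x,z/|\tau|,\pm1)$. Hence $\tilde a(x,z,\cdot)$ is a poly-homogeneous symbol depending smoothly on the unit vector $z$. Its component of degree $d-j$ takes at $\tau=\pm1$ the value
\[
\sum_{|\beta|=j}\frac{z^\beta}{\beta!}\,\partial_z^\beta\tilde a(x,0,\pm1).
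\]
By \eqref{eq:transmission}, this symbol lies in $S^d_\tr(\R)$. The substitution $x_n=\eps t$ acts boundedly on $S^d_\tr(\R)$, uniformly for $0\le\eps\le1$, and each derivative in $\eps$ produces one factor $t$. So the derivatives of $\jb t^{-k}b$ on $X$ up to order $k$ are bounded in $S^d_\tr(\R)$ by seminorms of $a$.
\end{proof}

By this lemma and (B1), $p^\flat\varphi$ extends smoothly to $X$ for every $\varphi\in\Sch_+$. For $p$ as in \eqref{eq:decomposition} we set
\begin{align*}
\sigma_\psi(p)&=a^{(d)}|_{x_n\ge0},\\
\sigma_\partial(p)&=p^\flat|_{X_\partial}=\op^+\big(a^{(d)}(x',0,vw,\cdot,m)\big)+g^\flat|_{X_\partial},\\
\sigma_\infty(p)&=p^\flat|_{X_\infty}=\op^+\big(a^{(d)}(x',0,0,\cdot,1)\big)+g^\flat|_{X_\infty}.
\end{align*}
Restricting to $X_\partial$ means passing to the limit along rays with $\xi'\ne0$, and restricting to $X_\infty$ means letting $\mu\to\infty$ with $\xi'$ fixed. So these are the homogeneous principal symbol, the principal boundary symbol on $|\xi',\mu|=1$, and the principal limit symbol of \cite[Section 5.1]{Seiler24}. The pair
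\[
\sigma(p)=(\sigma_\partial(p),\sigma_\infty(p))
\]
is compatible and takes values in $\LL(\HH^s,\HH^{s-d})$ for $s>r-\frac12$. We multiply compatible pairs pointwise on $X_\partial$ and by the Leibniz product on $X_\infty$. The result is compatible, since the value on the corner of a symbol in $S^0(\R^{n-1};F)$ is its principal part.

\begin{lemma}\label{lem:symbols}
Let $p$ be as in \eqref{eq:decomposition}.
\begin{itemize}
\item[a)] For any $\mu_0$, the restriction of $p$ to $\mu\ge\mu_0$ determines $\sigma(p)$ and the homogeneous components of $a$ on $x_n\ge0$. In particular, $\sigma_\psi$ is well defined.
\item[b)] If $\sigma_\psi(p)=0$, then $\sigma(p)$ is a $\Gamma^r$-valued compatible pair. If also $\sigma(p)=0$, then $p\in\BB^{d-1,0;r}$.
\item[c)] Every sequence $p_k\in\BB^{d-k,0;r}$ has an asymptotic sum in $\BB^{d,0;r}$, and $\bigcap_N\BB^{-N,0;r}=B^{-\infty;r}$.
\end{itemize}
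\end{lemma}

\begin{proof}
Apart from terms containing traces, the upper left entry of $g$ has a kernel $\lambda^{d+1}k(\lambda t,\lambda t')$ with $k\in C^\infty(X;\Sch(\R_+\times\R_+))$. On $t+t'\ge\delta>0$ this kernel is rapidly decreasing in $(t,t',\xi',\mu)$, together with all derivatives.

a) Both faces lie in the closure of $\{\mu\ge\mu_0\}$, which settles $\sigma(p)$. Let $\varphi\in C_c^\infty(\R_+)$. By the preceding remark, the upper left entry of $\varphi\,\op(p)\,\varphi$ is an operator on $\R^n$ whose symbol agrees with that of $\varphi\, a(x,D,\mu)\varphi$ modulo $S^{-\infty}$. Its values for $\mu\ge\mu_0$ determine its homogeneous components, and these are those of $a$ in the interior of $\{\varphi=1\}$.

b) Here $\op^+(\chi a^{(d)})=0$, so we may take $a\in S^{d-1}_\tr$. Now apply Corollary \ref{cor:smooth}.b) to $g^\flat$.

c) Sum the interior parts in $S^d_\tr$ and the Green parts by Corollary \ref{cor:smooth}.c). Next let $p=\op^+(a_N)+g_N$ with $a_N$ and $g_N$ of order $-N$, for every $N$. By a), all homogeneous components of $a_N$ vanish for $x_n\ge0$. Subtracting an asymptotic sum of them that vanishes there too, we may assume $a_N\in S^{-\infty}$. Then $g_0-g_N=\op^+(a_N-a_0)$ is an integral operator whose kernel is uniformly $O(\lambda^{-\infty})$ with all derivatives. Together with the decay on $t+t'\ge1$, this shows $g_0-g_N\in B_G^{-\infty;0}$. Hence $g_0\in\bigcap_N\BG^{-N,0;r}=B_G^{-\infty;r}$.
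\end{proof}

\subsection{Composition}

\begin{theorem}\label{thm:composition}
Let $d=d_0+d_1$. The Leibniz product maps
\begin{equation}\label{eq:products}
\begin{aligned}
\BG^{d_1,\nu_1;r_1}\times\BG^{d_0,\nu_0;r_0}&\longrightarrow\BG^{d,\nu_0+\nu_1;r_0},\\
\op^+(S^{d_1}_\tr)\times\BG^{d_0,\nu_0;r_0}&\longrightarrow\BG^{d,\nu_0;r_0},\\
\BG^{d_1,\nu_1;r_1}\times\op^+(S^{d_0}_\tr)&\longrightarrow\BG^{d,\nu_1;(r_1+d_0)_+}.
\end{aligned}
\end{equation}
If $p_j\in\BB^{d_j,\nu_j;r_j}$, then $p_1\#p_0\in\BB^{d,\nu;r}$ with $\nu=\min(\nu_0,\nu_1)$ and $r=\max(r_1+d_0,r_0)$, and
\[
\sigma_\psi(p_1\#p_0)=\sigma_\psi(p_1)\sigma_\psi(p_0),\qquad \sigma(p_1\#p_0)=\sigma(p_1)\sigma(p_0).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1:} The \emph{pointwise} product defines continuous bilinear maps \eqref{eq:products}. Since $(p_1p_0)^\flat=p_1^\flat p_0^\flat$, the first case follows from (B1). In the other two, write $\op^+(a)^\flat=\jb t^k\op^+(\jb t^{-k}b)$. Multiplication by $\jb t^k$, from either side, is continuous on $\Gamma^r$. By Lemma \ref{lem:interior} and (B1), the product is therefore the stated power of $v$ times a $C^{k-1}$ function on $X$, for every $k$.

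\textbf{Step 2:} Put $(T_{y,\eta}p)(x',\xi',\mu)=p(x'+y,\xi'+\eta,\mu)$. For $p$ of any order $\ell$,
\begin{equation}\label{eq:translate}
(T_{y,\eta}p)^\flat=\omega^\ell\,\kappa_\omega\,p^\flat(x'+y,\Phi_\eta(\cdot))\,\kappa_\omega^{-1},\qquad v\circ\Phi_\eta=v\,\omega_0/\omega .
\end{equation}
Let $g\in\BG^{\ell,\nu;r}$. By Lemma \ref{lem:translation} and the chain rule, $T_{y,\eta}g$ is a smooth function of $(y,\eta)$ with values in the same space. Each of its seminorms is $O(\jb\eta^N)$, where $N$ depends on the seminorm but not on $g$. Any derivative in $(y,\eta)$ is the translate of its own value at $(0,0)$, so the same $N$ serves for all derivatives. Thus $T_{y,\eta}g$ is an amplitude.

The formula for $\Phi_\eta$ on the hemisphere, with $(\xi,\mu)$ in place of $\xi'$, shows in the same way that $T_{y,\eta}a$ is an amplitude with values in $S^\ell(\R^n\times\Rp)$ whenever $a$ lies in this space. The subspace $S^\ell_\tr$ is closed and invariant under $T_{y,\eta}$.

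\textbf{Step 3:} In each case of \eqref{eq:products}, the integrand $(T_{0,\eta}p_1)(T_{y,0}p_0)$ of \eqref{eq:leibniz} is an amplitude with values in the target space, by Steps 1 and 2. Its oscillatory integral lies in that space, and it equals $p_1\#p_0$ because evaluation at a point is continuous.

For $\nu_j\in\N_0$, restriction to the faces is continuous too. By \eqref{eq:translate} and Lemma \ref{lem:translation}, the restrictions of the integrand are
\[
\sigma_\partial(p_1)(x')\,\sigma_\partial(p_0)(x'+y)\quad\text{and}\quad
\sigma_\infty(p_1)(x',\xi'+\eta)\,\sigma_\infty(p_0)(x'+y,\xi').
\]
Their oscillatory integrals are $\sigma_\partial(p_1)\sigma_\partial(p_0)$ and $\sigma_\infty(p_1)\#\sigma_\infty(p_0)$.

It remains to consider two strongly parameter-dependent factors. This is (B2), because the limit symbol of such a factor is independent of $\xi'$ and equals its principal boundary symbol at $(\xi',\mu)=(0,1)$.
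\end{proof}

In view of Lemma \ref{lem:symbols}.c), the regularizing symbols form a two-sided ideal.

\section{Ellipticity and parametrices for operators of Toeplitz type}\label{sec:parametrix}

\subsection{The main theorem}

Let $d\in\Z$ and $\nu\in\N_0$, and let
\[
\pi_j=\pi_j\#\pi_j\in\BB^{0,\nu;0}\quad(j=0,1),\qquad p=\pi_1\#p\#\pi_0\in\BB^{d,\nu;d_+}.
\]

\begin{definition}
The symbol $p$ is \emph{elliptic} if, for some $s>d_+-\frac12$, each of the following operators maps the range of the corresponding operator for $\pi_0$ bijectively onto the range of that for $\pi_1$:
\begin{itemize}
\item[$(\Pi1)$] multiplication by $\sigma_\psi(p)(\cdot,\xi,\mu)$ in $L^2(\R^n_+,\C^L)$, for each $|\xi,\mu|=1$;
\item[$(\Pi2)$] multiplication by $\sigma_\partial(p)(\cdot,\xi',\mu)$ from $L^2(\R^{n-1},\HH^s)$ to $L^2(\R^{n-1},\HH^{s-d})$, for each $|\xi',\mu|=1$ with $\xi'\neq0$;
\item[$(\Pi3)$] $\op(\sigma_\infty(p)):L^2(\R^{n-1},\HH^s)\to L^2(\R^{n-1},\HH^{s-d})$.
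\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{itemize}
\item[a)] $p$ is elliptic.
\item[b)] There is a $q=\pi_0\#q\#\pi_1\in\BB^{-d,\nu;(-d)_+}$ with
\[
\pi_0-q\#p\in B^{-\infty;d_+},\qquad \pi_1-p\#q\in B^{-\infty;(-d)_+}.
\]
\item[c)] There is a $q=\pi_0\#q\#\pi_1\in\BB^{-d,\nu;(-d)_+}$ with $q\#p=\pi_0$ and $p\#q=\pi_1$ for all large $\mu$.
\end{itemize}
If they hold, a single $q$ satisfies both \textup{b)} and \textup{c)}. Moreover, $(\Pi1)$--$(\Pi3)$ then hold for every $s>d_+-\frac12$, and the inverses in $(\Pi1)$ and $(\Pi2)$ are multiplications by functions which are bounded uniformly in all variables.
\end{theorem}

The equivalence of a) and c) is \cite[Theorem 7.2]{Seiler24}. The case $\pi_0=\pi_1=1$ contains \cite[Theorem 5.16]{Seiler24}, where the uniform bounds are part of the definition of ellipticity. The proof takes up the rest of this section.

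\subsection{Two lemmas on inverses}

Let $P=\Pi_1P\Pi_0$ with idempotents $\Pi_j$. A \emph{relative inverse} of $P$ is an $R=\Pi_0R\Pi_1$ with $RP=\Pi_0$ and $PR=\Pi_1$. There is at most one. For bounded operators between Hilbert spaces, it exists precisely when $P:\operatorname{im}\Pi_0\to\operatorname{im}\Pi_1$ is bijective.

\begin{lemma}\label{lem:relative}
Let $P$, $\Pi_0$, $\Pi_1$ be bounded operators between Hilbert spaces, and let $P$ have a relative inverse $R$. Then, for some $\delta>0$,
\begin{equation}\label{eq:relative}
C:=P^*P+(1-\Pi_0)^*(1-\Pi_0)\ge\delta,\qquad R=C^{-1}P^*\Pi_1 .
\end{equation}
Suppose that $P$, $\Pi_0$, $\Pi_1$ are multiplications by operator-valued $C_b^\infty$-functions which depend smoothly on a point of a compact manifold with boundary, and that $R$ exists at each point. Then $R$ is of the same kind.
\end{lemma}

\begin{proof}
The lower bound follows from $\|f\|\le\|R\|\|Pf\|+\|(1-\Pi_0)f\|$, and clearly $CR=P^*\Pi_1$. For multiplication operators, the bound $C\ge\delta$ holds pointwise. By compactness, one $\delta$ serves for the whole family. Hence all derivatives of $C^{-1}$ are bounded.
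\end{proof}

\begin{lemma}\label{lem:inverse}
The following statements hold.
\begin{itemize}
\item[a)] Let $E$ be a Hilbert space and $c\in S^0(\R^{n-1};\LL(E))$. If $C=\op(c)\ge\delta>0$ in $L^2(\R^{n-1},E)$, then $C^{-1}$ has a symbol in the same class.
\item[b)] For $e\in B^{-\infty;0}$ there is an $h\in B^{-\infty;0}$ such that $1+h$ is the Leibniz inverse of $1-e$ for large $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in $L^2$ over $\R^{n-1}$ in a), and over the disjoint union of $\R^n_+$ and $\R^{n-1}\times\{0\}$ in b). Call an operator \emph{negligible} if its kernel is smooth with all derivatives $O(\jb{x-y}^{-\infty})$. Let $K_0,K_1$ be negligible, with kernels $k_0,k_1$. Let $V$ be a bounded operator such that $V_\eta=e^{-ix\eta}Ve^{ix\eta}$ is smooth in $\eta$ in operator norm. The kernel $k$ of $K_0VK_1$ satisfies
\[
e^{-i(x-y)\eta}k(x,y)=\int e^{-i(x-z)\eta}k_0(x,z)\,\big[V_\eta\big(e^{-i(\cdot-y)\eta}k_1(\cdot,y)\big)\big](z)\,dz .
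\]
Differentiate in $(x,y,\eta)$, set $\eta=0$ and use the Cauchy--Schwarz inequality. This shows that $K_0VK_1$ is negligible. Each of its seminorms is bounded by a product of seminorms of $K_0$, $K_1$ and a $C^N$-norm of $V_\eta$ at $\eta=0$.

a) Here the negligible operators are those with symbol in $S^{-\infty}$. The family $C_\eta=\op(c(x',\xi'+\eta))$ is smooth in norm, hence so is its inverse. For Schwartz functions $f$ and $|\phi|=1$, dominated convergence gives $(C_{\tau\phi}f,f)\to(c^{(0)}(\cdot,\phi)f,f)$ as $\tau\to\infty$. Thus $c^{(0)}\ge\delta$, and $C$ has a poly-homogeneous parametrix $Q$. With $K_0=1-QC$ and $K_1=1-CQ$, the claim follows from $C^{-1}=Q+QK_1+K_0C^{-1}K_1$.

b) The families $\op(e)(\mu)$, $e\in B^{-\infty;0}$, are exactly the Schwartz functions of $\mu$ with values in the negligible operators. This follows by Fourier transformation, after extending the kernel of the upper left entry across $x_n=0$ and $y_n=0$ as in \cite{Seeley64}. Cutting off small $\mu$, we may assume that $K=\op(e)$ has norm at most $\frac12$ for all $\mu$. For $V=(1-K)^{-1}$, all derivatives of $V_\eta$ in $(\eta,\mu)$ are then bounded. Hence $V-1=K+KVK$ is again such a family.
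\end{proof}

\subsection{Construction of the parametrix}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We omit the sign $\#$. Under b) or c), the principal symbols of both remainders vanish, by Lemma \ref{lem:symbols}. By Theorem \ref{thm:composition}, the principal symbols of $q$ are relative inverses of those of $p$, for every $s>d_+-\frac12$. This proves a) and the last sentence of the theorem. From now on assume a), and fix the corresponding $s$.

\textbf{Step 1: The interior.}
Let $P$ and $\Pi_j$ be the leading components of the interior symbols of $p$ and $\pi_j$. By $(\Pi1)$ and Lemma \ref{lem:relative}, on $x_n\geq0$ the relative inverse of $P$ is
\[
b=\big(P^*P+|\xi,\mu|^{2d}(1-\Pi_0)^*(1-\Pi_0)\big)^{-1}P^*\Pi_1 .
\]
On the unit sphere the bracket stays uniformly positive for $x_n\ge-\delta$, with some $\delta>0$. A cut-off in $x_n$ therefore extends $b$ to all $x$. Condition \eqref{eq:transmission} is a parity relation between Taylor series, so it is preserved by pointwise products, adjoints and inverses of homogeneous symbols. It also holds for $|\xi,\mu|^{2d}$. Hence $\chi b\in S^{-d}_\tr$. Put
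\[
q_0=\pi_0\,\op^+(\chi b)\,\pi_1\in\BB^{-d,0;(-d)_+},\qquad e_0=\pi_0-q_0p,\qquad e_1=\pi_1-pq_0 .
\]
The symbols $e_0$ and $e_1$ have order $0$ and types $d_+$ and $(-d)_+$, and $\sigma_\psi(e_j)=0$.

\textbf{Step 2: The two faces.}
By $(\Pi3)$, formula \eqref{eq:relative} and Lemma \ref{lem:inverse}.a), $\sigma_\infty(p)$ has a relative inverse $R_\infty\in S^0(\R^{n-1};\LL(\HH^{s-d},\HH^s))$ for the Leibniz product. The principal part of $R_\infty$ is a pointwise relative inverse of $\sigma_\partial(p)$ on the corner. Together with $(\Pi2)$, we have relative inverses at all points of the compact face $X_\partial$. By Lemma \ref{lem:relative} they form a smooth function $R_\partial$. So the compatible pair $R=(R_\partial,R_\infty)$ is a relative inverse of $\sigma(p)$.

Both $R\sigma(e_1)$ and $\sigma(e_0)R$ equal $R-\sigma(q_0)$. Consequently,
\begin{equation}\label{eq:sandwich}
R-\sigma(q_0)=\sigma(q_0e_1)+\sigma(e_0)\,R\,\sigma(e_1).
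\end{equation}
Both terms on the right are $\Gamma^{(-d)_+}$-valued compatible pairs. For the first this is Lemma \ref{lem:symbols}.b). For the second, the same lemma and (B1) show that $\sigma(e_0)R$ takes values in $\LL(\HH^{s-d},\Sch_+)$. This space acts continuously from the left on $\Gamma^{(-d)_+}$, through the first variable of the kernels.

By Corollary \ref{cor:smooth}.b), there is a $g\in\BG^{-d,0;(-d)_+}$ with $\sigma(g)=R-\sigma(q_0)$. Put $q_1=q_0+\pi_0g\pi_1$. All three principal symbols of $q_1$ are relative inverses of those of $p$.

\textbf{Step 3: Summation.}
By Lemma \ref{lem:symbols}.b),
\[
e=\pi_0-q_1p\in\BB^{-1,0;d_+},\qquad e'=\pi_1-pq_1\in\BB^{-1,0;(-d)_+}.
\]
Since $pe=e'p$, we have for $N\ge1$
\[
\Big(\sum_{k<N}e^kq_1\Big)p=\pi_0-e^N,\qquad p\Big(\sum_{k<N}e^kq_1\Big)=\pi_1-(e')^N .
\]
Take an asymptotic sum of the symbols $e^kq_1\in\BB^{-d-k,0;(-d)_+}$, and multiply it by $\pi_0$ on the left and by $\pi_1$ on the right. By Lemma \ref{lem:symbols}.c), the resulting $q$ satisfies b) with regularity number $0$.

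\textbf{Step 4: The regularity number.}
Let $\nu\ge1$. We show that this same $q$ lies in $\BB^{-d,\nu;(-d)_+}$. The limit symbols of $p$ and $\pi_j$ are now independent of $\xi'$. By \eqref{eq:relative}, so is $\sigma_\infty(q)=R_\infty$. Hence the Green part of $q$ has a limit symbol $G(x')$ independent of $\xi'$. Replacing that part by $\lambda^{-d}\kappa_\lambda G\kappa_\lambda^{-1}$ yields a symbol $q'\in B^{-d;(-d)_+}$ with $q-q'\in\BG^{-d,1;(-d)_+}$. Put
\[
q_2=\pi_0q'\pi_1\in\BB^{-d,\nu;(-d)_+},\qquad f=\pi_0-q_2p\in\BB^{0,\nu;d_+}.
\]
Then $q-q_2=\pi_0(q-q')\pi_1\in\BG^{-d,1;(-d)_+}$. Modulo regularizing symbols we have $q\equiv q_2+fq$ and $f\equiv(q-q_2)p$. Iterating $\nu$ times gives
\[
q\equiv\sum_{k<\nu}f^kq_2+\big((q-q_2)p\big)^\nu q\mod B^{-\infty;(-d)_+}.
\]
The sum belongs to $\BB^{-d,\nu;(-d)_+}$. The last term belongs to $\BG^{-d,\nu;(-d)_+}$, because regularity numbers add in \eqref{eq:products}. This proves b).

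\textbf{Step 5: Large $\mu$.}
Suppose $d\ge0$. Then $k=\pi_1-pq$ lies in $B^{-\infty;0}$. Let $1+h$ invert $1-k$ for large $\mu$, as in Lemma \ref{lem:inverse}.b), and put $\tilde q=q(1+h)\pi_1$. Since $\tilde q-q\in B^{-\infty;0}$, the symbol $\tilde q$ satisfies b). For large $\mu$,
\[
p\tilde q=\pi_1(1-k)(1+h)\pi_1=\pi_1 .
\]
For such $\mu$ the remainder $\pi_0-\tilde qp$ is therefore idempotent. It is also regularizing, so its operator norm on $H^{d}(\R^n_+)\oplus H^{d}(\R^{n-1})$ tends to zero. Hence it vanishes for large $\mu$, and $\tilde q$ satisfies c).

If $d<0$, then $k=\pi_0-qp$ has type zero. The same argument, with the two sides exchanged, applies to $\tilde q=\pi_0(1+h)q$.
\end{proof}

\section{Application to global projection boundary conditions}\label{sec:bvp}

Let $A$ be a differential operator of order $d\ge1$ with coefficients in $C_b^\infty(\R^n,\C^{L\times L})$, and let $A(\mu)=e^{i\vartheta}\mu^d-A$ with a fixed angle $\vartheta$. Let $S=(S_{jk})$ and $\Pi=(\Pi_{jk})$, $0\le j,k<d$, be lower triangular block matrices of poly-homogeneous pseudodifferential operators on $\R^{n-1}$. The blocks $S_{jk}$ and $\Pi_{jk}$ have order $j-k$ and sizes $m_j\times L$ and $m_j\times m_k$, and we assume $\Pi^2=\Pi$. The associated \emph{global projection condition} is
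\[
T=\Pi S\,(\gamma_0,\dots,\gamma_{d-1})^t .
\]
With $\Lambda=\operatorname{diag}\big([D',\mu]^{d-j-1/2}\big)_{0\le j<d}$, define symbols $p$, $\pi_0$, $\pi_1$ by
\[
\op(p)=\begin{pmatrix}A(\mu)\\ \Lambda T\end{pmatrix},\qquad \pi_0=1,\qquad
\op(\pi_1)=\begin{pmatrix}1&0\\0&\Lambda\Pi\Lambda^{-1}\end{pmatrix}.
\]
We have $\gamma_k\in\Gamma^{k+1}$ and $\kappa_\lambda^{-1}\gamma_k\kappa_\lambda=\lambda^{k+1/2}\gamma_k$, so $\gamma_k\in\BG^{k+1/2,0;k+1}$. By Corollary \ref{cor:smooth}.a), the symbols of $S_{jk}$ and $\Pi_{jk}$ lie in $\BG^{j-k,j-k;0}$, where $j-k\ge0$. Theorem \ref{thm:composition} thus gives $\pi_1\in\BB^{0,0;0}$ and $p=\pi_1\#p\in\BB^{d,0;d}$.

\begin{theorem}\label{thm:bvp}
Let $p$ be elliptic. Then there are $b\in S^{-d}_\tr$, a singular Green symbol $g\in\BG^{-d,0;0}$ and Poisson symbols $k_j\in\BG^{-j-1/2,0;0}$ such that the row
\[
\mathcal R(\mu)=\op\big(\op^+(b)+g,\ k_0,\ \dots,\ k_{d-1}\big)(\mu)
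\]
satisfies, for large $\mu$,
\[
\mathcal R(\mu)\begin{pmatrix}A(\mu)\\T\end{pmatrix}=1,\qquad
\begin{pmatrix}A(\mu)\\T\end{pmatrix}\mathcal R(\mu)=\begin{pmatrix}1&0\\0&\Pi\end{pmatrix}.
\]
For these $\mu$ and all $s>d-\frac12$, the map
\[
\begin{pmatrix}A(\mu)\\T\end{pmatrix}:H^s(\R^n_+,\C^L)\longrightarrow
H^{s-d}(\R^n_+,\C^L)\oplus\Pi\Big(\bigoplus_{j<d}H^{s-j-1/2}(\R^{n-1},\C^{m_j})\Big)
\]
is bijective.
\end{theorem}

\begin{proof}
Take $q\in\BB^{-d,0;0}$ from Theorem \ref{thm:main}.c) and put $\mathcal R=\op(q)(1\oplus\Lambda)$. By \eqref{eq:decomposition} and \eqref{eq:products}, its entries have the stated form. The first identity is $q\#p=1$. The second is $p\#q=\pi_1$, conjugated by $1\oplus\Lambda$. Bijectivity follows from the Sobolev continuity of $\mathcal R(\mu)$.
\end{proof}

In particular, let $A_T$ be the realization of $A$ in $L^2(\R^n_+,\C^L)$ with domain $\{f\in H^d(\R^n_+,\C^L)\mid Tf=0\}$. For large $\mu$ its resolvent is
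\[
(e^{i\vartheta}\mu^d-A_T)^{-1}=\op\big(\op^+(b)+g\big)(\mu).
\]
This is the representation from which \cite[Section 7.2.3]{Seiler24} derives the resolvent estimate and the trace expansions.

\end{document}
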